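\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\AA{\mathbb{A}}
\def\h{\mathfrak{h}}
\def\hr{\mathfrak{h}_{\mathrm{reg}}}
\def\RR{\mathcal{R}}
\def\OO{\mathcal{O}}
\def\PP{\mathcal{P}}
\def\BB{\mathcal{B}}
\def\NN{\mathcal{N}}
\def\E{\mathbf{E}}
\def\eu{\mathbf{h}}
\def\a{\alpha}
\def\p{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\ii{\mathrm{i}}
\def\triv{\mathrm{triv}}
\def\le{\leqslant}
\def\ge{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\gr}{gr}
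\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}

\title[On unitary Harish-Chandra bimodules]{On unitary Harish-Chandra bimodules over spherical rational Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive invariant Hermitian forms on faithful irreducible Harish-Chandra bimodules over the spherical rational Cherednik algebra of a finite Coxeter group. We show that such a form of Gaussian growth exists if and only if a Gaussian integral over the complex reflection representation converges, and that this happens if and only if the exponents of all parabolic restrictions have positive real parts. In types $A$, $B$ and $D$ we prove that the growth condition is automatic. For the symmetric groups we list all faithful irreducible unitary bimodules. In particular, the minimal two-sided ideal is unitary whenever $1/c$ is an integer between $2$ and $N$.
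\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\RR\subset\R^N$ be a Coxeter root system, not necessarily spanning, with reflections $s_\a$ and Coxeter group $W$. Extend the inner product to a bilinear form $(\cdot,\cdot)$ on $\h=\C^N$, and let $\hr$ be the complement of the reflection hyperplanes. For a $W$-invariant function $c\colon\RR\to\C$, the rational Cherednik algebra $H_c$ \cite{EG} is generated by $W$, the coordinates $x_i$ and the operators
\begin{equation}\label{dunkl}
y_i=\p_i+\sum_{\a\in\RR_+}\frac{c(\a)\,\a_i}{(\a,x)}\,s_\a .
\end{equation}
These are the Dunkl operators conjugated by $\prod_{\a\in\RR_+}(\a,x)^{c(\a)}$. The spherical subalgebra $A_c=eH_ce$, where $e=|W|^{-1}\sum w$, consists of $W$-invariant differential operators on $\hr$.

Unitary lowest weight modules over $H_c$ were first studied by Etingof and Stoica \cite{ES}, and were classified for the cyclotomic groups by Griffeth \cite{Gr}. Cherednik asked whether the minimal submodule $\mathbb S_c$ of the polynomial representation is unitary when $1/c$ is a degree of $W$. This was settled in type $A$ in \cite{ES}, and in types $B$ and $D$ by Feigin and Shramov \cite{FS}. The positive answers come from the convergence of
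\begin{equation}\label{realint}
\int_{\R^N}|f(x)|^2e^{-\frac12|x|^2}\prod_{\a\in\RR_+}|(\a,x)|^{-2c(\a)}dx,\qquad f\in\mathbb S_c,
\end{equation}
which is reduced in \cite{FS} to one inequality for each intersection of hyperplanes. Integral formulas for other modules were found by Shelley-Abrahamson \cite{SA}.

These modules are analogues of unitary highest weight representations of real Lie groups. The analogues of unitary representations of complex groups are bimodules. Let $\rho\colon H_c\to H_{\bar c}$ be the antilinear isomorphism with $\rho(x_i)=-y_i$, $\rho(y_i)=x_i$, $\rho(w)=w$. A Hermitian form on a Harish-Chandra $A_c$-$A_{\bar c}$-bimodule $B$ is \emph{invariant} if
\begin{equation}\label{inv}
\la au,v\ra=\la u,v\rho(a)\ra,\qquad a\in A_c,\quad u,v\in B,
\end{equation}
and $B$ is \emph{unitary} if it has a positive definite invariant form. For $W=\mathrm S_2$, finding such bimodules amounts to finding the unitary dual of $\mathrm{SL}_2(\C)$. The positivity problem for quantized symplectic singularities goes back to Beem, Peelaers and Rastelli \cite{BPR} and to Etingof and Stryker \cite{EStr}, and Hilbert space models for it were proposed by Gaiotto \cite{Ga}. For Kleinian singularities of type $A$ it was solved by Etingof, Klyuev, Rains and Stryker \cite{EKRS} for the regular bimodule, and by Klyuev \cite{Kl} for other bimodules at generic parameters. We know of no earlier classification for a Coxeter group of rank greater than one. One difficulty is that even an irreducible bimodule usually has several independent invariant forms.

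In this paper we solve the problem for faithful irreducible bimodules in all classical types, and for forms of Gaussian growth in all types. Put $\eu=\frac12\sum(x_iy_i+y_ix_i)$ and $\E u=\eu u+u\eu$. We call a positive invariant form \emph{Gaussian} if
\begin{equation}\label{gauss}
\sum_{k\ge0}\frac{t^k}{k!}\,\|\E^ku\|<\infty\qquad\text{for all $u\in B$ and $0<t<\pi/4$.}
\end{equation}
This is the growth of the function $e^{-|x|^2}$ in $L^2(\C^N)$ under dilations. Our main result is Theorem~\ref{main}. It says that a faithful irreducible bimodule has a Gaussian form if and only if an analogue of \eqref{realint} over $\C^N$ converges, and that this is equivalent to the positivity of finitely many algebraically defined exponents. The form is then unique up to a factor. In types $A$, $B$ and $D$ every positive invariant form is Gaussian (Theorem~\ref{classical}), so the criterion decides unitarity itself.

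For $W=\mathrm S_N$ we obtain a complete list (Theorem~\ref{typeA}). It consists of principal series, a complementary series, finitely many further bimodules at $c=0,-1$, and the minimal two-sided ideals at $c=1/k$ and $c=-1-1/k$ for $2\le k\le N$. The unitarity of these ideals is a complex counterpart of Cherednik's question, and it implies the convergence of \eqref{realint} in type $A$ (Proposition~\ref{toreal}). We do not treat bimodules with nonzero annihilator.

The criterion is modelled on Casselman's criterion for square integrability (see \cite{CM}). The radial differential equation of Section~\ref{s:sol} is the one used for the Dunkl kernel by R\"osler and de Jeu \cite{RJ}, and the proof of Theorem~\ref{classical} adapts H\"ormander's bracket condition \cite[Chapter~26]{Ho}.

The paper is organized in the following way. Section~\ref{s:bim} introduces the exponents. In Section~\ref{s:sol} we construct the Gaussian integral, and in Section~\ref{s:L2} we decide when it converges. Section~\ref{s:growth} contains estimates for arbitrary invariant forms. The criterion is proved in Section~\ref{s:crit} and applied to the symmetric groups in Section~\ref{s:A}. The last two sections give positive and negative results for other groups.

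\section{Harish-Chandra bimodules and their exponents}\label{s:bim}

A finitely generated bimodule over $H_c$ and $H_{\bar c}$, or over $A_c$ and $A_{\bar c}$, is \emph{Harish-Chandra} if $\ad p(x)$ and $\ad p(y)$ are locally nilpotent for all $W$-invariant polynomials $p$ \cite{BEG1}. The elements $\sum x_i^2$, $\sum y_i^2$, $\eu$ span $\mathfrak{sl}_2$, so $\ad\eu$ is then diagonalizable with integer eigenvalues. Every Harish-Chandra $A_c$-$A_{\bar c}$-bimodule $B$ is of the form $e\tilde Be$ for a Harish-Chandra $H_c$-$H_{\bar c}$-bimodule $\tilde B$, for instance $H_ce\otimes B\otimes eH_{\bar c}$. If $B$ is irreducible we pass to the irreducible quotient, and for $B=A_c$ we take $\tilde B=H_c$. We call $B$ \emph{faithful} if its left annihilator is zero.

We regard $\tilde B$ as a left module over $H_c\otimes H_{\bar c}$. The generators $\xi_i,\eta_i,w$ of the second factor send $u$ to $-uy_i$, $-ux_i$, $uw^{-1}$. Thus $B$ is a module over $\AA=A_c\otimes\bar A$, where $\bar A$ is a copy of $A_{\bar c}$, and $\E$ is the sum of the two Euler elements. Condition \eqref{inv} reads $\la au,v\ra=\la u,a^*v\ra$ for $a\in\AA$, where $x_i^*=\xi_i$ and $y_i^*=-\eta_i$. In particular $\E^*=-\E$. If we put $\xi=\bar x$ and realize $\eta_i$ by \eqref{dunkl} with the parameter $\bar c$, then $*$ is the formal adjoint for the Lebesgue measure on $\h$.

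Choose real basic invariants $p_1,\dots,p_N$ of degrees $d_1,\dots,d_N$. Let $\PP\subset\AA$ be the polynomial algebra in $p_l=p_l(x)$ and $\bar p_l=p_l(\xi)$. It contains $\delta=\prod_{\a\in\RR}(\a,x)$ and $\bar\delta=\delta^*$. For $a\in\AA$ and $P\in\PP$ one has the finite Leibniz expansions
\begin{equation}\label{leibniz}
aP=\sum_\beta\frac1{\beta!}(\p^\beta P)\,a_\beta,\qquad Pa=\sum_\beta\frac{(-1)^{|\beta|}}{\beta!}\,a_\beta\,\p^\beta P,
\end{equation}
where the derivatives are taken in $p_l,\bar p_l$, and $a_\beta$ is the iterated commutator of $a$ with these variables.

Give $x_i$ and $y_i$ degree $1$. By \cite[Section 5.4]{Lo1}, $\tilde B$ has a good filtration. We index it so that the finite-dimensional spaces $F_k\supset F_{k-2}$ are sums of eigenspaces of $\ad\eu$ with eigenvalues congruent to $k$ modulo $2$. The left and right actions of $\C[x,y]^W$ on $\gr\tilde B=\bigoplus F_k/F_{k-2}$ coincide, and this module is finitely generated. Hence $\gr B$ and $B$ are finitely generated over $\PP$.

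We denote by $\Delta_c(\tau)$, $L_c(\tau)$, $P_c(\tau)$ the standard, simple and indecomposable projective objects of category $\OO$ \cite{GGOR}. The lowest eigenvalue of $\eu$ on $\Delta_c(\tau)$ is
$$h_c(\tau)=\frac N2-\sum_{\a\in\RR_+}c(\a)\,\frac{\mathrm{tr}(s_\a|_\tau)}{\dim\tau}.$$

A \emph{flat} is an intersection $Y\ne\h$ of reflection hyperplanes. Let $W'$ be its pointwise stabilizer, $Y^\circ$ the set of points with stabilizer $W'$, and $Y'$ the orthogonal complement of $Y$. Primed symbols refer to $W'$ acting on $Y'$. When $\tau$ is a $W'$-module, $N$ is replaced by $\dim Y'$ in $h_c(\tau)$. Losev \cite[Section 3]{Lo1} constructed an exact functor $\tilde B\mapsto\tilde B_\dagger$ to Harish-Chandra $H'_c$-$H'_{\bar c}$-bimodules. It respects tensor products, takes $H_c$ to $H'_c$, and has the following properties.
\begin{itemize}
\item[(R1)] For $X$ in category $\OO$ one has $\Res(\tilde B\otimes X)\cong\tilde B_\dagger\otimes\Res X$ naturally, where $\Res$ is the functor of \cite{BE}; see \cite[Section~3.3]{Lo2}.
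\item[(R2)] By construction, if $v\in\h\oplus\h$ has stabilizer $W'$, then the completion of $\gr\tilde B$ at $(v,v)$ is $W'\times W'$-equivariantly isomorphic to the completion of $\C[Y\oplus Y]\otimes\gr\tilde B_\dagger$ at the origin.
\end{itemize}

Let $\NN(\tilde B_\dagger)$ be the $\E'$-finite part of the completion of $\tilde B_\dagger$ at $x'=\xi'=0$. It lies in category $\OO$ of $H'_c\otimes H'_{\bar c}$ and depends exactly on $\tilde B$.

\begin{definition}
The \emph{exponents} of $B$ along $Y$ are the eigenvalues of $\E'$ on $e'\NN(\tilde B_\dagger)e'$. We say that $B$ has \emph{positive exponents} if for every flat all of them have positive real parts.
\end{definition}

It is enough to test the eigenvalues on the finite-dimensional space of coinvariants of $\PP'$ in $e'\tilde B_\dagger e'$, since the others are obtained from them by adding positive integers.

\begin{lemma}\label{expO}
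The exponents along $Y$ are the sums $\lambda+\lambda'$, where $\lambda$ and $\lambda'$ are eigenvalues of $\eu'$ on $e'L_c(\tau)$ and $e'L_{\bar c}(\tau')$, and $L_c(\tau)$ is a composition factor of $\tilde B_\dagger\otimes P_{\bar c}(\tau')$. For such pairs $\lambda-\lambda'\in\Z$.
\end{lemma}

\begin{proof}
For large $k$, let $Q$ be the generalized $\lambda'$-eigenspace of right multiplication by $\eu'$ on $\big(H'_{\bar c}/H'_{\bar c}(y')^k\big)e'$. This is the projective object representing the generalized $\lambda'$-eigenspace of the spherical part of a module. So $P_{\bar c}(\tau')$ is a summand of $Q$ exactly when $\lambda'$ occurs in $e'L_{\bar c}(\tau')$. The generalized right $\lambda'$-eigenspace of $\NN(\tilde B_\dagger)e'$ is $\tilde B_\dagger\otimes Q$. Finally, $\lambda-\lambda'$ is an eigenvalue of $\ad\eu'$.
\end{proof}

The next statement is essentially known (cf. \cite{BEG1,Si}). We write $\mathcal D$ for the algebra of differential operators.

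\begin{lemma}\label{embed}
Let $B$ be faithful and irreducible. Then $B$ embeds into $B[\delta^{-1}]\cong(V\otimes\mathcal D(\hr))^W$ for an irreducible $W$-module $V$, and $\tilde B$ is torsion-free over $\C[x,\xi]$.
\end{lemma}

\begin{proof}
The $\delta$-torsion of $B$ is a proper sub-bimodule, so it is zero. The localization is an irreducible $\mathcal D(\hr/W)$-bimodule supported on the diagonal and finitely generated on the left. By Kashiwara's lemma it equals $\mathcal V\otimes\mathcal D$ for an irreducible flat bundle $(\mathcal V,\nabla)$ on $\hr/W$.

Let $\sigma(x,\zeta)$ be the principal symbol of a nonzero element of $B$, pulled back to $\hr$. For an invariant $p$, the operator $p(y)e$ equals $p(\p)$ up to terms of order $\deg p-2$. Hence $\ad p(y)$ acts on symbols by $\sum_i\p_ip(\zeta)\nabla_i$, and a power of this operator kills $\sigma$. For generic $\zeta$ the gradients of the invariants span $\h$, so some covariant derivative of $\sigma(\cdot,\zeta)$ is a nonzero horizontal section. By irreducibility, $\mathcal V$ is trivial on $\hr$, which gives $V$.

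The $\delta\bar\delta$-torsion of $\tilde B$ is a sub-bimodule not containing $B$, so it is zero. Away from $\delta\bar\delta=0$ the module $\tilde B$ carries a connection and is therefore locally free.
\end{proof}

\section{Gaussian solutions}\label{s:sol}

In this section and the next, $B$ is either faithful and irreducible, or equal to $A_c$ with real $c$. In the latter case $V$ is trivial.

Let $\BB$ be the coherent analytic sheaf on $\h\times\h$ defined by $\tilde B$. On $U=\hr\times\hr$, formula \eqref{dunkl} and its analogue in $\xi$ give a flat connection on $\BB$. A \emph{solution} is a multivalued horizontal section $\Phi$ of the dual bundle. Its value on a section $u$ is denoted by $\Phi_u$, so that $\Phi_{au}=a\Phi_u$ for $a\in\AA$ and $u\in B$.

For the regular bimodule $H_{\bar c}$ the elements $w\in W$ form a basis of this bundle, and the solutions $\Psi$ are described by
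\begin{equation}\label{KZ}
d\Psi_w=-d(x,w\xi)\,\Psi_w-\sum_{\a\in\RR_+}\overline{c(\a)}\left(\frac{d(\a,x)}{(\a,x)}\Psi_{s_\a w}+\frac{d(\a,\xi)}{(\a,\xi)}\Psi_{ws_\a}\right).
\end{equation}
By Lemma~\ref{embed}, $\BB|_U$ is the tensor product of this bundle with $V$. Thus the solutions for $B$ are spanned by the components of the maps $u\mapsto u\psi$, where $\psi=|W|^{-1}\sum\Psi_w$ and $u$ acts as a $V$-valued differential operator in $x$. We measure the size of solutions in the basis of \eqref{KZ}. Any generating set of $B$ gives the same exponential growth rates.

We use two standard facts about systems $d\Theta/d\tau=(A+O(\tau^{-1}))\Theta$. By Perron's theorem \cite[Chapter IV]{Co1}, for a nonzero solution $\tau^{-1}\log|\Theta|$ tends to the real part of an eigenvalue of $A$, and each value occurs with its multiplicity. By the roughness of exponential dichotomies \cite[Lecture 4]{Co2}, if $\gamma$ is not the real part of an eigenvalue, then all solutions with limit less than $\gamma$ satisfy $|\Theta(\tau)|\le Ce^{\gamma\tau}|\Theta(1)|$ for $\tau\ge1$, with $C$ locally uniform in parameters.

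\begin{lemma}\label{indicator}
For a solution $\Phi\ne0$, the limit
$$g_\Phi(x,\xi)=\lim_{t\to+\infty}t^{-2}\log|\Phi(tx,t\xi)|$$
exists locally uniformly on the universal cover of $U$, and has the following properties.
\begin{enumerate}
\item It is continuous, and at each point it equals one of the numbers $-\Re(x,w\xi)$. At a fixed point, the solutions with $g_\Phi\le\gamma$ form a space of dimension $\dim V\cdot\#\{w:-\Re(x,w\xi)\le\gamma\}$.
\item It is constant along the curves $z\mapsto(zx,\xi/z)$.
\item The functions $g_\Phi(\cdot,\xi)$ and $g_\Phi+|x|^2+|\xi|^2$ are convex along segments in $\hr$ and in $U$ respectively.
\end{enumerate}
The same holds for horizontal sections of $\BB$, with $+\Re(x,w\xi)$ in \textup{(1)}.
\end{lemma}

\begin{proof}
Apply Perron's theorem to \eqref{KZ} along a ray, with $\tau=t^2$. By \eqref{KZ} the functions $t^{-2}\log|\Phi(tx,t\xi)|$, $t\ge1$, are locally equi-Lipschitz. This gives uniform convergence and (1). Along the curves in (2) the first term of \eqref{KZ} vanishes and the other terms do not grow with $t$, which gives (2).

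These functions are plurisubharmonic, and so is their limit. Outside the real hypersurfaces on which two of the functions $-\Re(x,w\xi)$ agree, $g_\Phi$ is locally one of them. Near a generic point of such a hypersurface it is one of them, or the maximum or the minimum of two of them with different gradients. The minimum is not plurisubharmonic. This proves (3) for generic segments, and hence for all. The same argument applies with $\xi$ fixed, and to the dual system.
\end{proof}

For regular $x$ and $w\ne1$ one has $\Re(x,w\bar x)<|x|^2$. We call a solution \emph{Gaussian} if $g_\Phi(x,\bar x)=-|x|^2$. By Lemma~\ref{indicator}(1), the Gaussian solutions, together with zero, form a local system $\mathcal L$ of rank $\dim V$ on $\hr/W$.

From now on $\Psi$ is a Gaussian solution of \eqref{KZ}. It is unique up to a factor, so it has a monodromy character on $H_1(\hr,\Z)$. The symmetry $(x,\xi,w)\mapsto(\xi,x,w^{-1})$ of \eqref{KZ} shows that this character is invariant under $x\mapsto\bar x$. Complex conjugation acts on $H_1(\hr,\Z)$ by $-1$, since the hyperplanes are real. Hence $\psi(x,\bar x)$ is single-valued up to sign. The local system $\mathcal L$ is the tensor product of $V^*$ and a local system of rank one, so it is irreducible. Choose an invariant Hermitian form on $V$ and define the \emph{Gaussian integral}
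\begin{equation}\label{integral}
I(u,v)=\int_{\h}\big\la(u\psi)(x,\bar x),(v\psi)(x,\bar x)\big\ra_V\,dx,\qquad u,v\in B.
\end{equation}

\begin{lemma}\label{decay}
Suppose that $(u\psi)(x,\bar x)$ is locally square integrable on $\h$ for all $u\in B$. Then $t\mapsto(u\psi)(e^tx,e^t\bar x)$ is a holomorphic function with values in $L^2(\h)\otimes V$ in the strip $|\Im t|<\pi/4$.
\end{lemma}

\begin{proof}
Let $\Phi$ be Gaussian and let $x$ be regular with $|x|=1$. The function $z\mapsto g_\Phi(zx,\bar x)$ is convex and piecewise linear for $\Re z>0$. Each of its linear pieces $-\Re z(x,w\bar x)$ is a minorant, and evaluation at $z=1$ gives $w=1$. By Lemma~\ref{indicator}(2),
$$g_\Phi(e^{\ii\theta}x,e^{\ii\theta}\bar x)=-\cos2\theta,\qquad|\theta|<\pi/4.$$

To get estimates that are uniform near the hyperplanes, choose $b_i\in F_{k_i}$ whose symbols generate $\gr B$ over $\PP$. The operator $\prod_w\big(\E+2(x,w\xi)\big)$ has coefficients in $\PP$, and its symbol acts by zero on $\gr B$. Therefore the vector
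$$\Theta=\big(t^{-k_i-2j}\,\Phi_{\E^jb_i}(tx,t\xi)\big)_{i,\ 0\le j<|W|}$$
satisfies $d\Theta/d\tau=(A(x,\xi)+O(\tau^{-1}))\Theta$, where $\tau=t^2$. All coefficients are polynomial in $(x,\xi)$, and the eigenvalues of $A$ are $-(x,w\xi)$. Apply the dichotomy estimate near each point of the unit sphere, including the points on the hyperplanes. We get $|\Theta(\tau)|\le Ce^{-\epsilon\tau}|\Theta(1)|$ on the rays through $e^{\ii\theta}(x,\bar x)$, uniformly in $x$ and locally uniformly in $\theta$. The same equation, for complex $t$ in a compact subset of $\C^*$, bounds $\Theta$ by its values at $(x,\bar x)$ with a uniform constant. Those values are square integrable by assumption, and the lemma follows.
\end{proof}

\section{Local integrability}\label{s:L2}

Fix a flat $Y\ne0$ and a point $x_0\in Y^\circ$ with $|x_0|=1$. Put $o_t=(tx_0,t\bar x_0)$. By \cite[Theorem 3.2]{BE}, the operators
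$$y_i-\sum_{\a\in\RR_+\setminus\RR'}\frac{c(\a)\,\a_i}{(\a,x)}\,s_\a$$
and their analogues in $\xi$ equip $\BB$, near $Y^\circ\times Y^\circ$, with a flat connection along $Y\times Y$ and a commuting action of $H'_c\otimes H'_{\bar c}$.

Put $(x,\xi)=o_t+z$, where $z=(x',\xi')\in Y'\times Y'$. Let $M_\lambda$ be the generalized $\lambda$-eigenspace of $\E'$ on $\tilde B\otimes_{\C[x,\xi]}\C[t^{\pm1}][[z]]$. It is an algebraic vector bundle with a connection on the punctured $t$-line. Let $M$ be the direct sum over $\lambda$ of the spaces of horizontal sections of $M_\lambda$ on the ray $t>0$. This is a module in category $\OO$ of $H'_c\otimes H'_{\bar c}$. Let $M^<$ be the submodule of sections that are $O(e^{\gamma t^2})$, for some $\gamma<1$, in algebraic trivializations.

Choose $b_i\in F_{k_i}\tilde B$ whose symbols generate $\gr\tilde B$ over $\C[x,\xi]$, and whose span in each degree is stable under $W\times W$. Put $\mathbf b=(t^{-k_i}b_i)$. The operator $\E'$ is the sum of $\sum(x_i'y_i'+\xi_i'\eta_i')$ and an element of the group algebra. Hence
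\begin{equation}\label{frob}
\E'\mathbf b=(A_0+A_1)\mathbf b,\qquad\|A_1\|\le Ct|z|\quad\text{for }|z|\le\epsilon_0t,\ t\ge1,
\end{equation}
where $A_0$ is constant and $A_1$ is holomorphic. By the Frobenius method, an algebraic section of $M_\lambda$ is a convergent combination of the $b_i$. After rescaling $z$ by $t$ the estimates are uniform, so its coefficients grow at most polynomially in $t$ on the set $|z|\le1/t$. Extending the elements of $M$ horizontally along $Y\times Y$, we obtain
\begin{equation}\label{product}
\BB_{o_t}=\OO_{o_t}\otimes_{\C[z]}M,
\end{equation}
where $\OO_{o_t}$ is the ring of holomorphic germs. In particular $M$ is torsion-free of rank $|W|\dim V$. If $\Phi$ is a solution and $m\in M$ has generalized eigenvalue $\lambda$, then $\Phi_m$ depends only on $z$, and $\Phi_m(rz)$ is $r^{\lambda-\dim Y'}$ times a polynomial in $\log r$.

For $Y=0$ we put $M=\NN(\tilde B)$ and $M^<=0$. Then \eqref{product} holds at the origin for the same reason.

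\begin{lemma}\label{class}
The module $M/M^<$ is torsion-free of rank $|W'|\dim V$ over $\C[z]$. It has the same class as $\NN(\tilde B_\dagger)$ in the Grothendieck group of category $\OO$.
\end{lemma}

\begin{proof}
We may assume that $Y\ne0$. Multiplication by a nonzero homogeneous polynomial is an injective morphism of connections $M_\lambda\to M_\mu$. It preserves exponential growth rates, so $M/M^<$ is torsion-free.

For $X$ in category $\OO$, let $\chi(X)$ be the Euler characteristic of its Koszul complex with respect to $z$. This virtual $W'\times W'$-module gives the expansion of $[X]$ in standard modules, and its dimension is the rank of $X$. We compute $\chi(M/M^<)$ by degeneration.

Let $\mathbb O$ be the local ring of the $t$-line at infinity, and put
$$\Lambda=\sum_k\mathbb O\,t^{-k}F_k\subset\C(t)\otimes\tilde B.$$
This module is finite over $\mathbb O[x/t,\xi/t]$, and $\Lambda/t^{-1}\Lambda=\gr\tilde B$. Let $\mathcal K$ be its Koszul complex for the sequence $(x/t-x_0,\ \xi/t-\bar x_0)$. The operator $\nabla=t^{-2}(\E+t\p_t)$ acts on $\mathcal K$. By \eqref{product}, the homology of $\mathcal K$ over $\C(t)$ is the Koszul homology of $\bigoplus M_\lambda$. The two connections on it differ by $\E'$ and a constant, which changes horizontal sections only by powers of $t$ and $\log t$.

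The homology of $\mathcal K/t^{-1}\mathcal K$ is supported at points where the left variables are $(x,y)=(x_0,-w\bar x_0)$ and the right variable $y$ is $-\bar x_0$. There $\nabla$ has the eigenvalue $-2(x_0,w\bar x_0)$. Its real part exceeds $-2$ unless $w\in W'$, that is, unless the point is $(v,v)$ with $v=(x_0,-\bar x_0)$.

Let $T$ be the torsion-free quotient of a homology module of $\mathcal K$. By Perron's theorem, its horizontal sections modulo those of growth rate less than $1$ form the same $W'\times W'$-module as the generalized $(-2)$-eigenspace of $\nabla$ on $T/t^{-1}T$. The torsion part contributes equally to these eigenspaces on the kernel and on the cokernel of $t^{-1}$. Passing to the quotient by sections of smaller growth is exact, by the Hukuhara--Turrittin theorem \cite[Chapter V]{Wa}. The long exact sequence for multiplication by $t^{-1}$ now shows that $\chi(M/M^<)$ is the Koszul Euler characteristic of the completion of $\gr\tilde B$ at $(v,v)$. By (R2) it equals $\chi(\gr\tilde B_\dagger)=\chi(\NN(\tilde B_\dagger))$.

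Finally, $\gr\tilde B$ has rank $|W|\dim V$ and is supported on the graphs of the elements of $W$, which are permuted transitively. Exactly $|W'|$ of the graphs pass through $(v,v)$. This gives the rank.
\end{proof}

\begin{lemma}\label{kernel}
Let $m\in e'Me'$. Then $\Phi_m=0$ for all Gaussian solutions $\Phi$ if and only if $m\in M^<$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be a narrow $W'$-invariant open convex cone around $x_0$, or $\mathcal C=\h$ if $Y=0$. Put $\Omega=(\mathcal C\times\bar{\mathcal C})\cap U$. We may assume that on $\Omega$ the functions $\Re(x,w\xi)$ with $w\in W'$ are strictly larger than the others. Let $\mathcal S$ be the local system on $\Omega$ spanned by the analytic continuations of the Gaussian solutions and their translates under $W'\times W'$. The section $m$ is single-valued and invariant. So it is killed by the Gaussian solutions if and only if it is killed by $\mathcal S$. We show that the kernel of $\mathcal S$ in $M$ is $M^<$.

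\emph{Step 1: $\mathcal S$ kills $M^<$.} Let $Y\ne0$, let $\Phi\in\mathcal S$, and fix a generic unit vector $z$. By continuity, $g_\Phi$ is always given by some $w\in W'$. Hence $g_\Phi(o_1+\epsilon z)\le-1+C\epsilon$. By \eqref{frob} and Gronwall's inequality, passing from $o_t+\epsilon tz$ to $o_t+z/t$ multiplies $|\Phi_{\mathbf b}|$ by at most $t^Ke^{C\epsilon t^2}$ for some $K$. Taking $\epsilon$ small, we see that $\Phi_m(z/t)$ decays exponentially in $t^2$ for $m\in M^<$. It is a combination of powers of $t$ and $\log t$, so it is zero.

\emph{Step 2: $\rk\mathcal S\ge|W'|\dim V$.} By Lemma~\ref{indicator}(1) it suffices to prove that, for a nonzero horizontal section $\kappa$ of $\BB$ killed by $\mathcal S$, the function $g_\kappa$ is never given by an element of $W'$. Suppose that $g_\kappa=\Re(x,w\xi)$ near a generic point $(x,\xi)\in\Omega$, with $w\in W'$. The ray $x+rw\bar\xi$, $r\ge0$, stays in $\mathcal C$ and misses the hyperplanes. By convexity,
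$$g_\kappa(x+rw\bar\xi,\xi)\ge\Re(x,w\xi)+r|\xi|^2.$$
By Lemma~\ref{indicator}(2), $g_\kappa$ is positively homogeneous of degree one in its first argument. Divide by $r$ and let $r\to\infty$. We obtain a branch of $\kappa$ with $g_\kappa(w\bar\xi,\xi)=|\xi|^2$. Translating by $(w^{-1},1)$ gives a section $\kappa'$, killed by $\mathcal S$, of the maximal possible growth at $(\bar\xi,\xi)$.

On the other hand, sections of smaller growth at this point are killed by the Gaussian solutions, because the pairing is constant and tends to zero. By a dimension count they form the whole annihilator of $\mathcal L$. So $\kappa'$ is not killed by $\mathcal L$, a contradiction.

By Step 2, the quotient of $M$ by the kernel of $\mathcal S$ has rank at least $|W'|\dim V$. By Step 1 it is a quotient of $M/M^<$. By Lemma~\ref{class} the two modules coincide.
\end{proof}

\begin{theorem}\label{L2}
The integral \eqref{integral} converges for all $u,v\in B$ if and only if $B$ has positive exponents.
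\end{theorem}

\begin{proof}
By Lemma~\ref{decay} only local integrability matters. By \eqref{product}, near a point of $Y^\circ$ the functions $\Phi_u$, $u\in B$, and $\Phi_m$, $m\in e'Me'$, are combinations of each other with holomorphic coefficients. Let $\Phi$ run over a basis of Gaussian solutions. By Lemmas~\ref{class} and~\ref{kernel}, the generalized eigenvalues $\lambda$ of those $m$ for which some $\Phi_m$ is nonzero are exactly the exponents along $Y$.

The real dimension of $Y'$ is $2\dim Y'$. In polar coordinates on $Y'$, the integral of $|\Phi_m|^2$ involves $\int_0 r^{2\Re\lambda-1}|\mathrm{polynomial}(\log r)|^2dr$. It diverges if $\Re\lambda\le0$. If $\Re\lambda>0$, it converges provided that all the functions $\Phi_m$ are square integrable away from $x'=0$. The latter is a statement about strictly larger flats, so induction on the codimension completes the proof.
\end{proof}

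\section{Estimates for invariant forms}\label{s:growth}

In this section $B$ is any Harish-Chandra bimodule with an invariant Hermitian form. Consider the formal series
$$G_t(u,v)=\sum_{k\ge0}\frac{t^k}{k!}\la\E^ku,v\ra.$$
It vanishes unless $u$ and $v$ have components of equal parity. If $[\E,a]=ma$, then
\begin{equation}\label{twist}
G_t(au,v)=e^{mt}G_t(u,a^*v).
\end{equation}
For $u\in F_k$ and $v\in F_l$ we say that $G_t(u,v)$ has \emph{total degree} $k+l$, and we consider only even total degrees. Choose $b_i\in F_{k_i}B$ whose symbols generate $\gr B$ over $\PP$. Let $\Sigma\subset\ii\R$ be the set of zeros of the functions $1-(-1)^{d_l}e^{-2d_lt}$.

\begin{lemma}\label{growth}
\begin{enumerate}
\item Let $n\ge2\max k_i$ be even. A series of total degree $n+2r$, $r\ge0$, is a linear combination of series of total degree at most $n$. The coefficients are meromorphic, with poles of order at most $r$ in $\Sigma$.
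\item All the series converge near $0$, continue analytically along paths avoiding $\Sigma$, and have regular singularities at the points of $\Sigma$.
\item Let $R>0$ be the radius of the largest disc in which they all converge. For $r<R$ there is $C$ such that $|G_t(Pb_i,b_j)|\le C^nn^{n/2}$ for $|t|\le r$ and all monomials $P\in\PP$ of degree $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{twist} it suffices to consider the series $G_t(Pb_i,b_j)$. Let $p$ be a basic invariant of degree $d$. The operators $p(-\eta)$ and $p(x)$ agree on $\gr B$, and so do $p(-\eta)^*=p(y)$ and $(-1)^dp(\xi)$. Applying \eqref{twist} twice to $G_t(p(-\eta)Pb_i,b_j)$, and using \eqref{leibniz}, we get
\begin{equation}\label{recursion}
\big(1-(-1)^de^{-2dt}\big)\,G_t(pPb_i,b_j)=\sum G_t\big(Q\,\p^\beta\!P\,b_{i'},b_{j'}\big).
\end{equation}
Here $(\beta,Q,i',j')$ runs over a finite list independent of $P$, and the polynomials $Q\in\PP$ have coefficients entire in $t$. Each commutator lowers the degree by $2$. Hence a term on the right has total degree smaller than that of the left side by at least $2\max(1,|\beta|)$. The same holds with $\bar p$ in place of $p$. This proves (1).

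Continuing the reduction, we express $\p_tG_t(b_i,b_j)=G_t(\E b_i,b_j)$ through the $G_t(b_{i'},b_{j'})$, with poles of order at most $1+(k_i+k_j-k_{i'}-k_{j'})/2$. So for $t_0\in\Sigma$ the functions $(t-t_0)^{(k_i+k_j)/2}G_t(b_i,b_j)$ satisfy a system with at most a simple pole at $t_0$. Formal solutions of such a system converge, and (2) follows.

For (3), the maximum principle allows us to work on a circle that misses $\Sigma$. Let $\gamma_n$ be the maximum on this circle of the functions $|G_t(Pb_i,b_j)|$ with $P$ a monomial of degree at most $n-k_i-k_j$. For large $n$, \eqref{recursion} gives $\gamma_n\le C\sum_{s=1}^{s_0}n^s\gamma_{n-2s}$ with fixed $s_0$. The bound follows by induction.
\end{proof}

Suppose that the form is positive. Then $\|\E^ku\|^2=|\la\E^{2k}u,u\ra|$, so the series $e^{t\E}u$ converges absolutely in norm for $|t|<R/2$, and
\begin{equation}\label{psd}
G_{\ii\theta}(u,u)=\|e^{\ii\theta\E/2}u\|^2\ge0,\qquad-R<\theta<R.
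\end{equation}
The form is Gaussian if and only if $R\ge\pi/2$.

\begin{theorem}\label{classical}
Let $W$ be one of the groups $\mathrm S_N$, $B_N$, $D_N$ acting on $\C^N$. Then every positive invariant form on a Harish-Chandra bimodule is Gaussian.
\end{theorem}

\begin{proof}
Suppose that $R<\pi/2$. Then some series is singular at $\ii\theta_0$, where $\theta_0=\pm R$. Write $G=G_{\ii\theta}$, where $|\theta|=R-\hbar$, $\theta\to\theta_0$. By Lemma~\ref{growth}(2), each $G(u,v)$ is a finite sum of terms $\hbar^{-\gamma}(\log\hbar)^j$ with holomorphic coefficients. Differentiation raises the total degree by $2$. So for a large even $n$, some series of total degree $n$ contains a term with $\Re\gamma>0$. Let $\varphi=\hbar^{-\Re\gamma}|\log\hbar|^j$ be the largest order of a term in such series. By Lemma~\ref{growth}(1), series of total degree $n+2r$ are $O(\hbar^{-r}\varphi)$ for $r\ge0$. We call such a series \emph{negligible} if it is $o(\hbar^{-r}\varphi)$. Series of lower total degree are negligible when $r\ge1$.

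Put $q_k=\sum_i(x_iy_i)^k$. We claim that for all large odd $k$, the series $G(q_ku,v)$ is negligible whenever $u$ and $v$ have degrees at least $n/2$. Here $q_k$ stands for any lift to $A_c$.

Let $m=k+1=d+2j$, with $d>0$ even and $j\ge0$. The polynomial $\zeta=\sum x_i^{d+j}y_i^j$ is $W$-invariant. Lift it to elements of $A_c$ and $A_{\bar c}$ of weight $d$ under $\ad\eu$, and let $a=\zeta_L-\zeta_R$ be the difference of the left and right multiplications. It raises degrees by at most $m-2$. By \eqref{twist}, its adjoint for $G$ is
$$a^\dagger=e^{-\ii d\theta}\zeta'_R-e^{\ii d\theta}\zeta'_L,$$
where both elements $\zeta'$ have the symbol $(-1)^j\sum x_i^jy_i^{d+j}$. The commutator $[\zeta,\zeta']$ has the symbol $-(-1)^jdm\,q_k$. Hence $[a,a^\dagger]$ acts on $\gr B$ by
$$\kappa_d\,q_k,\qquad\kappa_d=2\ii(-1)^jdm\sin(d\theta).$$
By \eqref{psd},
$$0\le G(a^\dagger w,a^\dagger w)=G(aw,aw)+G([a,a^\dagger]w,w).$$
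Take $w=\hbar^{l/2}u+\omega\hbar^{l'/2}v$, where $u\in F_l$, $v\in F_{l'}$, $l,l'\ge n/2$, $l\equiv l'\bmod2$ and $\omega\in\C$. The first term on the right has smaller order than the second. We obtain
$$\kappa_d\,X+O(\hbar)\ge0,\qquad X=\hbar^{k-n/2}\varphi^{-1}G(q_kw,w).$$
For fixed $k$, the sign of $\kappa_d/\ii$ at $\theta_0$ is, up to a constant factor, that of
$$(-1)^{d/2}\sin(dR)=-\sin\big(\tfrac d2(\pi-2R)\big).$$
Since $0<\pi-2R<\pi$, both signs occur when $k$ is large. Hence $X\to0$, and varying $\omega$ proves the claim.

If all large odd power sums of $N$ complex numbers vanish, then the nonzero ones cancel in pairs, and so their sum vanishes. By the Nullstellensatz, a power of $q_1$ lies in the ideal generated by finitely many $q_k$ to which the claim applies. The operator $\E$ acts on $\gr B$ by $2q_1$. So for $G(u,v)$ of total degree $n$ and large $K$, the series
$$\p_t^{2K}G(u,v)=\pm G(\E^Ku,\E^Kv)$$
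is negligible. This is impossible if $G(u,v)$ contains a term of order $\varphi$, because $\gamma\notin\Z_{\le0}$.
\end{proof}

\section{The unitarity criterion}\label{s:crit}

We first show that the boundary terms in \eqref{integral} vanish.

\begin{proposition}\label{invariance}
Let $B$ be faithful and irreducible, with positive exponents. Then \eqref{integral} is a Gaussian positive invariant form.
\end{proposition}

\begin{proof}
The algebra $\AA$ acts on $B^\infty=C_c^\infty(\h/W)\otimes_\PP B$ by \eqref{leibniz}, and $I$ is defined on $B^\infty$ by Theorem~\ref{L2}. Let $K$ bound the orders of a finite set of generators of $A_c$, and put $B_0=\bar\delta^KB^\infty$. This space is stable under $A_c$.

Take a smooth function $\chi$ equal to $0$ near zero and to $1$ near infinity. For a generator $a$ one has
$$[a,\chi(|\delta|^2/\epsilon)]=\sum_{j=1}^K\chi^{(j)}(|\delta|^2/\epsilon)\,\epsilon^{-j}\bar\delta^{\,j}a_j,\qquad a_j\in A_c.$$
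After multiplication by $\bar\delta^K$ the coefficients are bounded, and their supports shrink to a null set as $\epsilon\to0$. Integrating by parts, first for the generators and then for their products, we get
\begin{equation}\label{half}
I(au,v)=I(u,a^*v),\qquad a\in A_c,\ u\in B_0,\ v\in B^\infty.
\end{equation}

Irreducibility gives $B=\bar A\bar\delta^KB$, and hence $B^\infty=\bar AB_0$. Write $u=\sum a_iu_i$ and $v=\sum a'_jv_j$, with $a_i,a'_j\in\bar A$ and $u_i,v_j\in B_0$. Applying \eqref{half} twice gives
$$\sum_iI(u_i,a_i^*v)=\sum_{i,j}I\big((a'_j)^*u_i,a_i^*v_j\big)=\sum_jI\big((a'_j)^*u,v_j\big).$$
So this number, $I'(u,v)$, does not depend on the decompositions. The form $I'$ is Hermitian and invariant under $\bar A$, hence under $\AA$. By \eqref{leibniz} it is also invariant under smooth functions. It agrees with $I$ away from the hyperplanes.

Suppose that $I'\ne I$. Choose a point in the support of the distributions $\phi\mapsto(I'-I)(\phi u,v)$ that lies in $Y^\circ$ with $Y$ as large as possible. Near it these distributions are supported on $Y$. By \eqref{product} it suffices to consider
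$$T(\phi)=(I'-I)(\phi m,m')$$
for $m,m'\in e'Me'$ with generalized eigenvalues $\lambda,\lambda'$. If $m$ or $m'$ lies in $M^<$, then $T=0$ by Lemma~\ref{kernel} and the formulas for $I'$. Otherwise $\Re(\lambda+\bar\lambda')>0$.

Let $\vartheta$ be the real Euler vector field of $Y'$. Locally $\E'=\vartheta+\dim Y'$ belongs to $C^\infty\otimes\AA$, because for an invariant holomorphic vector field $\sum f_i\p_i$ the element $\sum f_iy_ie$ differs from it by a holomorphic function. Thus $I'$ is invariant under $\E'$, and so is $I$ by homogeneity. Hence $T$ is killed by a power of $\vartheta+\lambda+\bar\lambda'$ acting on test functions. Being supported on $Y$, it is locally killed by a product of operators $\vartheta-k$ with $k\in\Z_{\ge0}$. So $T=0$, and $I=I'$.

Cutting off at infinity, we see that $I$ is invariant on $B$. Its radical is a proper sub-bimodule, so $I$ is positive definite. It is Gaussian by Lemma~\ref{decay}.
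\end{proof}

For the converse we need a spectral measure for $\PP$. The moment problem for invariants of high degree is indeterminate, so we use dilations to single one out.

\begin{proposition}\label{spectral}
Let $B$ be as in Section~\ref{s:sol}, with a Gaussian form. Then there is a positive semidefinite family of measures $\mu_{u,v}$ on $\h/W$ with $\la Pu,v\ra=\int P\,d\mu_{u,v}$ for $P\in\PP$, such that locally on $\hr$
$$d\mu_{u,v}=\sum_j\Phi^j_u(x,\bar x)\,\overline{\Phi^j_v(x,\bar x)}\,dx,$$
where the solutions $\Phi^j$ span a nonzero local system on $\hr/W$.
\end{proposition}

\begin{proof}
Let $D$ be a common multiple of the $d_l$, and put $f=\sum_l(p_l\bar p_l)^{D/d_l}$. Let $\hat f$ be the Friedrichs extension of $f$ in the Hilbert completion of $B$. By \eqref{gauss} and Nelson's theorem, $\E$ generates a unitary group. For $|t|<\pi/4$ the power series show that $e^{t\E}u$ lies in the domain of the closure of $f$, and that $fe^{t\E}u=e^{-2Dt}e^{t\E}fu$. The Friedrichs extension is canonical, so $e^{-t\E}\hat fe^{t\E}=e^{-2Dt}\hat f$ for real $t$.

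Put $Z_{u,v}(s)=\la\hat f^su,v\ra$ for $\Re s>0$. Analytic continuation in $t$ gives
$$e^{-2\ii D\theta s}Z_{u,v}(s)=\la\hat f^se^{\ii\theta\E}u,e^{-\ii\theta\E}v\ra,\qquad|\theta|<\pi/4.$$
By Lemma~\ref{growth}(3), $\|\hat f^ke^{\ii\theta\E}u\|\le C^kk^{Dk}$ for $k\ge1$. Hence for $s=\sigma+\ii\tau$ with $\sigma\ge1$,
$$|Z_{u,v}(s)|\le C^\sigma\sigma^{D\sigma}e^{-2D|\theta\tau|}.$$
Thus $Z_{u,v}(s)/\Gamma(Ds+1)$ has exponential type in this half-plane. On vertical lines its type is at most $D(\pi/2-2|\theta|)$, which can be made smaller than $\pi$. By Carlson's theorem, any linear relation between integer shifts of the functions $Z_{u,v}$, with polynomial coefficients, holds identically if it holds at all large integers.

The first such relation is $Z_{Pu,v}=Z_{u,P^*v}$ for $P\in\PP$. It implies
$$\la\chi(\hat f)Pu,v\ra=\la\chi(\hat f)u,P^*v\ra$$
for bounded Borel functions $\chi$. So $P\cdot\chi(\hat f)u=\chi(\hat f)Pu$ defines a $*$-representation of $\PP$ on the span of the vectors $\chi(\hat f)u$ with $\chi$ supported in a fixed bounded interval. Here $f$ is bounded. The sequence $\|p_l^kw\|$ is logarithmically convex, so the $p_l$ are bounded too. The spectral theorem for commuting bounded normal operators gives the measures $\mu_{u,v}$.

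The second relation comes from \eqref{leibniz}. For $a\in\AA$ and $\phi=Pf^s$ with $\Re s$ large, it reads
\begin{equation}\label{distr}
\int\phi\,d\mu_{au,v}=\sum_\beta\frac{(-1)^{|\beta|}}{\beta!}\int\p^\beta\phi\,d\mu_{u,a_\beta^*v}.
\end{equation}
By Mellin inversion \eqref{distr} holds for $\phi=P\chi(f)$ with $\chi\in C_c^\infty(0,\infty)$. By polynomial approximation it holds for all test functions supported away from the origin.

Apply \eqref{distr} to the first order operators $[\sum y_i^2,p_l]$ and their adjoints. Their vector fields span the complexified tangent bundle of $\hr$. We find that $\mu_{u,v}/dx$ is a horizontal semidefinite Hermitian form on the restriction of $\BB$ to the locus $\xi=\bar x$, $x\in\hr$. This gives the required expression. The form is nonzero, since otherwise $\|\delta u\|=0$ for all $u$.
\end{proof}

\begin{lemma}\label{aregaussian}
The solutions $\Phi^j$ in Proposition~\ref{spectral} are Gaussian.
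\end{lemma}

\begin{proof}
Put $g=\max_jg_{\Phi^j}$ and $r(x)=-g(x,\bar x)$. The function $r$ is single-valued on $\hr$. By \eqref{gauss} and Fatou's lemma, the functions $\Phi^j_u(e^{\ii\theta}x,e^{\ii\theta}\bar x)$ are square integrable for $|\theta|<\pi/4$. By Lemma~\ref{indicator} this gives $g(zx,\bar x)\le0$ for $\Re z>0$.

This function of $z$ is convex. Let $-\Re z(x,w\bar x)$ be a linear piece that is attained at $z=1$. It is nonpositive on the whole half-plane, so $(x,w\bar x)$ is real and nonnegative. For generic $x$ this forces $w^2=1$. Thus $r\ge0$, and near almost every point $r=(x,w\bar x)$ with $w^2=1$. Consequently $|\nabla r|=2|x|$ almost everywhere.

The hyperplanes have real codimension $2$. So $r$ extends continuously to $\h$, and $2|x|^2-r$ is convex on $\h$ by Lemma~\ref{indicator}(3). Let $\lambda\ge0$ be the minimum of $r$ on the unit sphere, attained at $x_1$. The convex function $2|x|^2-r$ is touched from above at $x_1$ by $(2-\lambda)|x|^2$. Hence it is differentiable at $x_1$, and its gradients at nearby points converge to its gradient there. This gives $2\lambda=2$. So $r\ge|x|^2$, as required.
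\end{proof}

\begin{theorem}\label{main}
Let $W$ be a finite Coxeter group, and let $B$ be a faithful irreducible Harish-Chandra $A_c$-$A_{\bar c}$-bimodule. The following conditions are equivalent.
\begin{enumerate}
\item There is a Gaussian positive invariant form on $B$.
\item The integral \eqref{integral} converges for all $u,v\in B$.
\item The bimodule $B$ has positive exponents.
\end{enumerate}
If they hold, every Gaussian form on $B$ is a multiple of \eqref{integral}. If $W$ is $\mathrm S_N$, $B_N$ or $D_N$, then they are equivalent to the unitarity of $B$, and \eqref{integral} is the only positive invariant form up to a factor.
\end{theorem}

\begin{proof}
Conditions (2) and (3) are equivalent by Theorem~\ref{L2}, and imply (1) by Proposition~\ref{invariance}. Assume (1). By Proposition~\ref{spectral} and Lemma~\ref{aregaussian}, the $\Phi^j$ span a nonzero local subsystem of $\mathcal L$. Since $\mathcal L$ is irreducible, Schur's lemma shows that on $\hr$ the measure $\mu_{u,v}$ is a positive multiple of the integrand of \eqref{integral}. This gives (2).

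The difference between the given form and the corresponding multiple of $I$ is invariant, and its radical contains $\delta B\ne0$. So it is zero. The last statement follows from Theorem~\ref{classical}.
\end{proof}

Let $b(\tau)$ be the lowest degree in which a $W'$-module $\tau$ occurs in $\C[Y']$.

\begin{corollary}\label{regular}
Let $c$ be real. The regular bimodule $A_c$ has a Gaussian form if and only if $h_c(\tau)+b(\tau)>0$ for all flats and all irreducible $W'$-modules $\tau$. In this case $A_c$ is simple.
\end{corollary}

\begin{proof}
The module $\NN(H'_c)$ is free over $\C[z]$ with fibre $\C W'$, so its class is $\sum_\tau[\Delta_c(\tau)\boxtimes\Delta_c(\tau)]$. Hence the stated inequalities mean that the exponents are positive. The proof of the implication from (1) to (3) applies to $A_c$ without change.

Conversely, suppose that $A_c$ has a proper nonzero ideal. By (R2), the restriction of the quotient to a suitable flat is nonzero and finite-dimensional. It is a module over $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, so it has a nonpositive exponent, and then so does $A_c$. Thus the inequalities imply that $A_c$ is simple, and Theorem~\ref{main} applies.
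\end{proof}

\section{Conclusions for the symmetric groups}\label{s:A}

We start with some remarks valid for any $W$. By \cite[Section 4]{BEG2}, the algebra $A_c\subset\mathcal D(\hr)^W$ and its elements $p(y)e$ do not change if $c$ is replaced by $-1-c$ on an orbit of roots. The map $\rho$ is the composition of complex conjugation with the Weyl element of the adjoint $\mathfrak{sl}_2$, so it does not change either. We may therefore assume that $\Re c\ge-1/2$.

The algebra $H_c$ is prime and has finite length as a bimodule. So it has a unique minimal nonzero ideal $\tilde J_c$, and $\tilde J_c^2=\tilde J_c$. For real $c$, the ideal $J_c=e\tilde J_ce$ is a faithful irreducible bimodule.

\begin{proposition}\label{nonreal}
Let $W$ be arbitrary, and let $c$ be constant and not real. Then every faithful irreducible Harish-Chandra $A_c$-$A_{\bar c}$-bimodule is unitary.
\end{proposition}

\begin{proof}
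Write $h_c(\tau)=\frac12\dim Y'-c\,\omega_\tau$, with $\omega_\tau$ real. For a pair in Lemma~\ref{expO} the number $h_c(\tau)-h_{\bar c}(\tau')$ is an integer. Its imaginary part gives $\omega_\tau+\omega_{\tau'}=0$. So the real part of every exponent is at least $\dim Y'$.
\end{proof}

Now let $W=\mathrm S_N$, $N\ge2$. For a partition $\tau$ of $m$, put $n(\tau)=\sum_{i<j}\min(\tau_i,\tau_j)$, so that $n(\tau^t)=\sum_i\binom{\tau_i}2$ for the transposed partition. For $W'=\mathrm S_m$ one has $b(\tau)=n(\tau)$. Hence for real $c$ all eigenvalues of $\eu'$ on $e'L_c(\tau)$ are at least
\begin{equation}\label{lowest}
\ell(\tau)=h_c(\tau)+n(\tau)=\frac{m-1}2+(1+c)\,n(\tau)-c\,n(\tau^t).
\end{equation}
For a product of symmetric groups these numbers add.

\begin{lemma}\label{matrix}
Let $c>0$ be a fraction with denominator $k\ge2$ in lowest terms. Suppose that $L_c(\tau)$ is a composition factor of $(\tilde J_c)_\dagger\otimes P_c(\tau')$. Then for each factor $\mathrm S_m$ of $W'$ there is a matrix with entries in $\{0,\dots,k-1\}$ whose row sums and column sums are the parts of the corresponding components of $\tau$ and $\tau'$.
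\end{lemma}

\begin{proof}
Put $J'=(\tilde J_c)_\dagger$. This is an idempotent ideal of $H'_c$. Let $L$ be a simple module in category $\OO$ of $H'_c$ without full support. On Grothendieck groups, induction is multiplication of symmetric functions \cite{BE}. So $\Ind L$ is nonzero and does not have full support. It has a nonzero annihilator, and is therefore killed by $\tilde J_c$. The functors $\Ind$ and $\Res$ are biadjoint \cite{Sh}, so $L\subset\Res\Ind L$. By (R1), $J'L=0$.

Tensoring with a projective module is exact on Harish-Chandra bimodules \cite[Lemma 3.9]{Lo2}, so $J'\otimes P_c(\tau')=J'P_c(\tau')$. By the above, all simple quotients of this module have full support. It is thus a quotient of a sum of copies of the projective $P_{\mathrm{KZ}}$ representing the KZ functor. We obtain a nonzero composition
\begin{equation}\label{through}
P_c(\tau)\to P_{\mathrm{KZ}}\to P_c(\tau').
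\end{equation}
The space of such compositions is the tensor product of the corresponding spaces for the factors of $W'$. So we may assume that $W'=\mathrm S_m$.

Let $\mathrm S_\tau$ be the Young subgroup. Its module $\Delta_c(\triv)$ is projective, and the dimension of $\mathrm{Hom}(\Delta_c(\triv),X)$ is the coefficient of $[\Delta_c(\triv)]$ in $[X]$. For $X=\Res L_c(\tau)$ this coefficient is $1$. Indeed, any other standard module in the expansion of $[L_c(\tau)]$ has $h_c(\mu)>h_c(\tau)$, so $\mu$ does not dominate $\tau$ and has no $\mathrm S_\tau$-invariants. Hence $P_c(\tau)$ is a summand of $\Ind_{\mathrm S_\tau}\Delta_c(\triv)$.

The KZ functor is faithful on projectives and takes $P_{\mathrm{KZ}}$ to the Hecke algebra $\mathcal H$ at a primitive $k$-th root of unity $q$ \cite{GGOR}. It commutes with induction \cite{Sh}, so it takes the induced module to $\mathcal H\mathbf x_\tau$, where $\mathbf x_\tau=\sum_{w\in\mathrm S_\tau}T_w$. As $\mathcal H$ is self-injective, \eqref{through} gives $\mathbf x_\tau\mathcal H\mathbf x_{\tau'}\ne0$. The double cosets $\mathrm S_\tau d\,\mathrm S_{\tau'}$ correspond to nonnegative integer matrices $(a_{ij})$ with row sums $\tau$ and column sums $\tau'$. For the shortest representative $d$,
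$$\mathbf x_\tau T_d\,\mathbf x_{\tau'}=\prod_{i,j}[a_{ij}]_q!\sum_{w\in\mathrm S_\tau d\,\mathrm S_{\tau'}}T_w.$$
This is nonzero only if all $a_{ij}<k$.
\end{proof}

\begin{lemma}\label{elementary}
Let $c>0$, and let partitions $\tau,\tau'$ of $m$ be the row and column sums of a matrix with entries in $\{0,\dots,k-1\}$. Then
$$\ell(\tau)+\ell(\tau')\ge\big(1-c(k-2)\big)\big(m+n(\tau)+n(\tau')\big)-1.$$
\end{lemma}

\begin{proof}
For each row we have
$$\binom{\tau_i}2=\sum_j\binom{a_{ij}}2+\sum_{j<l}a_{ij}a_{il}\le\frac{k-2}2\tau_i+(k-1)\sum_{j<l}\min(a_{ij},a_{il}).$$
Summing over $i$ gives $n(\tau^t)\le\frac{k-2}2m+(k-1)\,n(\tau')$. Substitute this and the symmetric inequality into \eqref{lowest}.
\end{proof}

By \cite[Theorem 1.1 and Section 6]{Si}, a faithful irreducible bimodule for $\mathrm S_N$ exists exactly when $c\in\R$ or $2\Re c\in\Z$, and it is unique unless $c\in\Z$. For $c\in\Z_{\ge0}$, category $\OO$ is semisimple, and there is a monoidal equivalence $\sigma\mapsto\tilde B_\sigma$ from $W$-modules to Harish-Chandra bimodules with $\tilde B_\sigma\otimes\Delta_c(\tau)\cong\Delta_c(\sigma\otimes\tau)$; see \cite[Section~8]{BEG1}. We put $B_\sigma=e\tilde B_\sigma e$.

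\begin{theorem}\label{typeA}
Let $W=\mathrm S_N$, $N\ge2$, and $\Re c\ge-1/2$. The faithful irreducible unitary Harish-Chandra $A_c$-$A_{\bar c}$-bimodules are exactly the following:
\begin{enumerate}
\item the unique faithful irreducible bimodule, for $c\notin\R$ and $2\Re c\in\Z$;
\item the regular bimodule $A_c$, for $-1/2\le c<1/N$;
\item the minimal ideal $J_c$, for $c=1/k$ with $k\in\{2,\dots,N\}$, and for $c\in\frac12+\Z_{\ge0}$;
\item $B_\sigma$ for $c=0$ and any irreducible $\sigma$, and $B_{\mathrm{sign}}$ for $c\in\Z_{>0}$.
\end{enumerate}
Each of them has a unique positive invariant form up to a factor.
\end{theorem}

\begin{proof}
By Theorem~\ref{main} we only have to examine the exponents. Non-real $c$ is covered by Proposition~\ref{nonreal}. For $-1/2\le c<1/N$ the numbers \eqref{lowest} are positive, since $n(\tau^t)\le\binom m2$. Corollary~\ref{regular} gives (2).

Let $c\in\Z_{\ge0}$. Applying (R1) to $\Delta_c(\triv)$, we see that $(\tilde B_\sigma)_\dagger$ corresponds to $\sigma|_{W'}$. So the pairs in Lemma~\ref{expO} are those with $\tau\subset\sigma\otimes\tau'$. If $c=0$ or $\sigma=\mathrm{sign}$, then $h_c(\tau)+h_c(\tau')=\dim Y'>0$. Otherwise $\sigma|_{\mathrm S_2}$ contains the trivial module, and $1-2c<0$ is an exponent.

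It remains to consider $J_c$ for non-integral $c\ge1/N$. If $c\in\frac12+\Z_{\ge0}$, then Lemmas~\ref{matrix} and~\ref{elementary} show that each factor $\mathrm S_m$, $m\ge2$, contributes at least $m-1>0$ to an exponent. If $c=1/k$, they show that it contributes at least $2m/k-1$, which is positive for $m\ge k$. For $2\le m<k$ the numbers \eqref{lowest} are themselves positive. This proves (3).

For any other $c$, let $m$ be the smallest integer with $mc>1$. Then $2\le m\le N$. Either $m=2$ and $c\notin\frac12\Z$, or $1/m<c<1/(m-1)$. In both cases the Hecke algebra of $\mathrm S_m$ at $e^{2\pi\ii c}$ is semisimple, so $H_c(\mathrm S_m)$ is simple \cite[Theorem~3.1]{BEG1}. Hence $(\tilde J_c)_\dagger=H_c(\mathrm S_m)$, and $2h_c(\triv)=(m-1)(1-mc)<0$ is an exponent.
\end{proof}

\section{Further unitary bimodules}

\begin{proposition}\label{coxeter}
Let $W$ be irreducible with Coxeter number $h$, and let $c$ be a real constant. Then $A_c$ has a Gaussian form if and only if $-1-1/h<c<1/h$. The minimal ideal $J_{1/h}$ is unitary.
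\end{proposition}

\begin{proof}
By Corollary~\ref{regular}, the set of admissible $c$ is an interval. It is symmetric under $c\mapsto-1-c$. One has $|\RR'_+|\le\frac h2\dim Y'$, with equality only for $W'=W$. So the interval contains $(-1/h,1/h)$, and $\tau=\triv$ excludes $c=1/h$.

At $c=1/h$ all the numbers $h_c(\tau)$ are positive, except that $h_c(\triv)=0$ for $W'=W$. In that case $P_c(\triv)=\C[x']$ has the one-dimensional quotient $L_c(\triv)$. It is killed by the minimal ideal and occurs only once. So the pair $(\triv,\triv)$ does not appear in Lemma~\ref{expO}.
\end{proof}

\begin{example}
Let $W=B_N$, $N\ge2$, with real parameters $c_1=c(e_i\pm e_j)\ge-1/2$ and $c_2=c(e_i)\ge-1/2$. For a bipartition $\tau=(\lambda,\mu)$ of $m$, the number $h_c(\tau)+b(\tau)$ equals
$$|\lambda|\big(\tfrac12-c_2\big)+|\mu|\big(\tfrac32+c_2\big)+2(1+c_1)\big(n(\lambda)+n(\mu)\big)-2c_1\big(n(\lambda^t)+n(\mu^t)\big).$$
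This is at least $m(\frac12-c_2)-\max(c_1,0)\,m(m-1)$. Taking into account the trivial modules of $B_1$, $B_N$ and $\mathrm S_N$, we find that $A_c$ is unitary if and only if
$$c_1<\frac1N,\qquad c_2<\frac12,\qquad(N-1)c_1+c_2<\frac12.$$
\end{example}

We now relate the complex problem to the real one.

\begin{proposition}\label{toreal}
Let $c$ take rational values. If $J_c$ has a Gaussian form, then the integral \eqref{realint} converges on $\mathbb S_c$.
\end{proposition}

\begin{proof}
One has $\mathbb S_c=\tilde J_c\,\C[x]$. Indeed, the right side is a nonzero submodule, and $\tilde J_c$ kills the torsion module $\C[x]/\mathbb S_c$. By (R1), the ideal $\Res\mathbb S_c\subset\C[Y']$ is a quotient of $(\tilde J_c)_\dagger\otimes P_c(\triv)$. Its lowest degree $d$ is the minimal multiplicity of elements of $\mathbb S_c$ along $Y$. The sum of the squares of a real orthonormal basis of its lowest component is a nonzero invariant of degree $2d$. By Lemma~\ref{expO}, $2h_c(\triv)+2d$ is an exponent. Its positivity means that
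$$\sum_{\a\in\RR'_+}c(\a)<\frac12\operatorname{codim}Y+d.$$
By \cite[Corollary 3.12]{FS}, these inequalities for all flats imply local integrability in \eqref{realint}. Convergence at infinity follows by homogeneity.
\end{proof}

In particular, Theorem~\ref{typeA}(3) recovers the convergence of \eqref{realint} for $\mathrm S_N$ and $c=1/k$, proved in \cite{ES} and \cite{FS}.

\section{Some negative results}

It is shown in \cite[Section 7]{FS} that \eqref{realint} diverges on $\mathbb S_c$ for the constant parameter $c=1/k$ with odd $k\le N$, provided that $k\ge3$ in type $B_N$ or $k\ge5$ in type $D_N$. Proposition~\ref{toreal} and Theorem~\ref{classical} give the following.

\begin{corollary}
For these groups and parameters the minimal ideal $J_c$ is not unitary.
\end{corollary}

Theorem~\ref{classical} does not extend to all Coxeter groups, as the next example shows. It is parallel to the non-uniqueness of positive traces for cyclic groups found in \cite{EKRS}.

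\begin{example}
Let $W$ be the dihedral group of order $2m\ge10$, let $w$ be the rotation by $2\pi/m$, and let $c=0$. Replace $\psi$ in \eqref{integral} by
$$e^{-(x,w\xi)}+e^{-(x,w^{-1}\xi)}.$$
On the locus $\xi=\bar x$ this is a $W$-invariant Schwartz function, because $\cos(2\pi/m)>0$. We obtain a positive invariant form on $A_0=\mathcal D(\h)^W$. Near an eigenvector of $w$, the dilation of this function by $e^{\ii\theta}$ grows exponentially once $2\theta>\pi/2-2\pi/m$. So the form is not Gaussian.
\end{example}

For the dihedral and exceptional groups our criterion therefore describes only the Gaussian forms. It remains open to classify the other positive forms for these groups, and to extend the criterion to bimodules with nonzero annihilator.

\end{document}
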